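\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathbb{G}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title[An elementary approach to the similarity problem]{An Elementary Approach to the Similarity Problem for Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brannan and Youn proved that a compact quantum group with the Day-Dixmier property is of Kac type whenever its dual has subexponential growth. Their proof relies on the theory of the similarity degree, and a recent proof by Khosravi and Youn relies on interpolation. We derive the theorem from the triangle inequality, a geometric series and Schur's lemma. The same estimate shows that no non-Kac free unitary quantum group has the Day-Dixmier property. We also prove the positive theorem of Brannan and Youn for Kac algebras by direct averaging, which lowers its exponent from $4$ to $2$.
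\end{abstract}

\maketitle

\section{Introduction}

In 1950, Day \cite{Da50} and Dixmier \cite{Di50} showed that a uniformly bounded representation of an amenable group becomes unitary once the inner product is averaged against an invariant mean. For a locally compact quantum group $\g$, the part of uniformly bounded representations is played by completely bounded representations of the convolution algebra $L^1(\g)$. This led Brannan and Youn to the following notion.

\begin{definition}[\cite{BY19}]
A locally compact quantum group $\g$ has the Day-Dixmier property if
\begin{enumerate}
\item all completely contractive Hilbert space representations of $L^1(\g)$ are $*$-representations, and
\item all completely bounded ones are similar to $*$-representations.
\end{enumerate}
\end{definition}

The problem was studied for group duals in \cite{BS10,LSS16}, and Brannan, Daws and Samei \cite{BDS13} settled it positively for compact quantum groups of Kac type. Since all compact quantum groups are amenable, one could expect the Kac assumption to be superfluous. The main theorem of \cite{BY19} shows that it is not: {\it if a compact quantum group has the Day-Dixmier property and its dual has subexponential growth, then it is of Kac type.}

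We know of two earlier proofs. Both compare Woronowicz's matrix $Q_\alpha$ with the dimension $n_\alpha$ of an irreducible representation $u^\alpha$. The difficulty is that the natural test objects, the contragredients of the $u^\alpha$, need not be uniformly bounded. The original proof gets around this with the theorem of Pisier \cite{Pi98} and Spronk \cite{Sp02} on the finiteness of the similarity degree, and it ends with a result of \cite{DPR17} on dimension functions. Khosravi and Youn \cite{KY26} gave a constructive proof, which is the closest to ours. They interpolate between each contragredient and its unitarization, determine which direct sums of the intermediate representations are unitarizable, and then tune the interpolation parameters.

Our first objective is a proof that needs neither the similarity degree nor interpolation (Theorem \ref{thm:main}). We group the eigenvalues of $Q_\alpha^{1/2}$ into bands between consecutive powers of $2n_\alpha$, give the $k$-th band the weight $2^k$, and conjugate $u^\alpha$ by these weights. The triangle inequality bounds the norm of the result by $6$, for every $\g$ and every $\alpha$. The Day-Dixmier property is then applied once, to the direct sum over all $\alpha$.

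What is new here is the norm estimate. The use of Schur's lemma to bound $Q_\alpha$ by a power of $n_\alpha$ comes from \cite{BY19}, and the closing argument with the largest eigenvalue in a tensor power appears already in \cite{Ve07}. Direct sums of conjugated irreducibles are used in \cite[Section 3.1]{BY19} and \cite{KY26}. In fact our weights agree with a power of $Q_\alpha$ up to a factor of $2$, so our direct sum is similar to one of those in \cite{KY26}. Rounding the weights, as in the dyadic decompositions of classical analysis, is what makes its boundedness elementary.

The estimate also applies to weights that are not functions of $Q_\alpha$. We use this to show that every non-Kac free unitary quantum group $U_F^+$ fails the Day-Dixmier property (Proposition \ref{prop:free}). For $2\times2$ matrices $F$ this is due to \cite{KY26}, whose criterion does not apply to larger $F$.

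Our second objective concerns the positive result \cite[Theorem 4.1]{BY19} for amenable Kac algebras with a tracial Haar weight and central almost invariant vectors. Its proof uses the multiplier theory of \cite{BDS13} and the similarity theorem for nuclear C$^*$-algebras, and gives similarity degree at most $4$. We show that the averaging argument of Day and Dixmier works directly (Theorem \ref{thm:kac}). It gives degree at most $2$, a bound obtained for three classes of examples in \cite[Appendix A]{BY19} by a separate method.

Section \ref{sec:prelim} lists the standard facts that we use. The main theorem is proved in Section \ref{sec:main}, followed by the example of $U_F^+$. Section \ref{sec:kac} treats Kac algebras and is independent of Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations and corepresentations}

Let $\g=(L^\infty(\g),\Delta,\varphi,\psi)$ be a locally compact quantum group \cite{KV00,KV03}. A {\it corepresentation} on a Hilbert space $H$ is an operator $V\in L^\infty(\g)\overline{\otimes}B(H)$ with $(\Delta\otimes\id)V=V_{13}V_{23}$. The formula
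\[\pi(\omega)=(\omega\otimes\id)V\qquad(\omega\in L^1(\g))\]
matches corepresentations with completely bounded representations of $L^1(\g)$, and $\|\pi\|_{cb}=\|V\|$ \cite[Section 3]{BDS13}. We call $\pi$ {\it non-degenerate} if $\pi(L^1(\g))H$ spans a dense subspace of $H$. The operator $V$ is unitary exactly when $\pi$ is a non-degenerate $*$-representation \cite{Ku01}, and it is then called a {\it unitary representation} of $\g$.

For $T\in B(H)$ we abbreviate $1\otimes T$ to $T$. If $T$ is invertible, we put $\kappa(T)=\|T\|\|T^{-1}\|$.

\subsection{Compact quantum groups}

Let $\g$ be compact. Choose representatives $u^\alpha$, $\alpha\in\Irr(\g)$, of its irreducible unitary representations, and let $n_\alpha<\infty$ be their dimensions. Each finite dimensional unitary representation $u$ is a direct sum of irreducible ones and carries a positive invertible matrix $Q_u$ with the following properties, due to Woronowicz (see \cite[Sections 1.4 and 1.7]{NT13}).
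\begin{enumerate}
\item[(Q1)] In an orthonormal basis where $Q_u=\diag(r_1^2,\dots,r_n^2)$ with $r_i>0$, the matrix $(r_ir_j^{-1}u_{ij}^*)_{i,j}$ is unitary. In particular, $\|u_{ij}\|\le r_j/r_i$.
\item[(Q2)] $\Tr(Q_u)=\Tr(Q_u^{-1})$. Hence either $Q_u=1$, or $Q_u$ has eigenvalues on both sides of $1$.
\item[(Q3)] The assignment $u\mapsto Q_u$ respects unitary equivalence, direct sums and tensor products.
\end{enumerate}
We write $Q_\alpha=Q_{u^\alpha}$. Then $\g$ is of {\it Kac type} if and only if $Q_\alpha=1$ for all $\alpha$.

\subsection{Kac algebras}

This subsection is needed only in Section \ref{sec:kac}, and we refer to \cite{KV00,KV03} for its contents. The left fundamental unitary $W$ on $L^2(\g)\otimes L^2(\g)$ satisfies $\Delta(x)=W^*(1\otimes x)W$. That of the dual is $\widehat W=\Sigma W^*\Sigma$, where $\Sigma$ is the flip. Every $\omega\in L^1(\g)$ has the form $\langle\,\cdot\,\eta,\zeta\rangle$ with $\eta,\zeta\in L^2(\g)$.

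If $\g$ is of Kac type, its antipode is a normal involutive $*$-anti-automorphism $R$, and we may take $\psi=\varphi\circ R$. The involution $\omega^\sharp(x)=\overline{\omega(R(x)^*)}$ is defined on all of $L^1(\g)$, and $\lambda(\omega)=(\omega\otimes\id)W$ is a $*$-representation. Strong right invariance reads
\begin{equation}\label{eq:strong}
R\big((\psi\otimes\id)((x^*\otimes1)\Delta(y))\big)=(\psi\otimes\id)(\Delta(x^*)(y\otimes1))\qquad(x,y\in\mathfrak n_\psi).
\end{equation}
Here $\mathfrak n_\psi=\{x:\psi(x^*x)<\infty\}$, and we put $\mathfrak m_\psi=\mathrm{span}\,\mathfrak n_\psi^*\mathfrak n_\psi$.

\section{Failure of the Day-Dixmier property for compact quantum groups}\label{sec:main}

In this section $\g$ is compact. Let $u$ be a unitary representation on a finite dimensional space $H$, let $(p_k)_{k\in\z}$ be mutually orthogonal projections on $H$ with sum $1$, and put $T=\sum_k2^kp_k$. Each block diagonal $u_{[s]}=\sum_kp_{k+s}up_k$ is a contraction, since $u_{[s]}^*u_{[s]}=\sum_kp_ku^*p_{k+s}up_k\le1$. As $TuT^{-1}=\sum_s2^su_{[s]}$ and $\sum_{s\le1}2^s=4$, we get
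\begin{equation}\label{eq:band}
\|TuT^{-1}\|\le4+\Big\|\sum_{s\ge2}2^su_{[s]}\Big\|.
\end{equation}

\begin{lemma}\label{lem:six}
Write $Q_u=\diag(r_1^2,\dots,r_n^2)$ as in {\rm (Q1)}. Define $\ell_i\in\z$ by $(2n)^{\ell_i}\le r_i<(2n)^{\ell_i+1}$, and let $T=\diag(2^{\ell_1},\dots,2^{\ell_n})$. Then $\|TuT^{-1}\|\le6$.
\end{lemma}

\begin{proof}
Let $p_k$ project onto the coordinates $i$ with $\ell_i=k$. The last sum in \eqref{eq:band} is an $n\times n$ matrix whose non-zero entries have the form $2^su_{ij}$ with $s=\ell_i-\ell_j\ge2$. By (Q1),
\[\|2^su_{ij}\|\le2^sr_j/r_i\le2^s(2n)^{1-s}\le2/n.\]
So this matrix has norm at most $n\cdot2/n=2$.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $(u_\iota)$ be a family of irreducible unitary representations and $(T_\iota)$ a family of positive invertible matrices such that $V=\bigoplus_\iota T_\iota u_\iota T_\iota^{-1}$ is bounded. If the associated representation of $L^1(\g)$ is similar to a $*$-representation, then $\sup_\iota\kappa(T_\iota)<\infty$.
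\end{lemma}

\begin{proof}
The representation is non-degenerate because its summands are. Hence $XVX^{-1}$ is unitary for some invertible $X$, and $P=X^*X$ satisfies $V^*PV=P$. Let $P_\iota$ be the $\iota$-th diagonal block of $P$. Compressing the last identity shows that $T_\iota P_\iota T_\iota$ commutes with $u_\iota$, so it is a scalar by Schur's lemma. Therefore $\kappa(T_\iota)^2=\kappa(P_\iota)\le\kappa(P)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{BY19}}]\label{thm:main}
Let $\g$ be a compact quantum group with the Day-Dixmier property. Assume that every finite dimensional unitary representation $v$ satisfies
\[\limsup_{k\to\infty}b_k(v)^{1/k}=1,\qquad\text{where}\quad b_k(v)=\sum_{\alpha\in\Irr(\g):\,u^\alpha\le v^{\otimes k}}n_\alpha^2.\]
Then $\g$ is of Kac type.
\end{theorem}

\begin{proof}
Let $T_\alpha$ be the matrix that Lemma \ref{lem:six} attaches to $u^\alpha$. The corepresentation $\bigoplus_\alpha T_\alpha u^\alpha T_\alpha^{-1}$ has norm at most $6$, so Lemma \ref{lem:schur} gives $L\ge0$ with $\kappa(T_\alpha)\le2^L$ for all $\alpha$. This says that $\ell_i-\ell_j\le L$, whence $r_i/r_j\le(2n_\alpha)^{L+1}$ for all $i,j$. With $\gamma=2L+2$, and using (Q2) for the first inequality, we obtain
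\begin{equation}\label{eq:poly}
\|Q_\alpha\|\le\kappa(Q_\alpha)\le(2n_\alpha)^\gamma\qquad(\alpha\in\Irr(\g)).
\end{equation}
For any finite dimensional unitary representation $v$, (Q3) now gives
\[\|Q_v\|^k=\|Q_{v^{\otimes k}}\|=\max_{u^\alpha\le v^{\otimes k}}\|Q_\alpha\|\le(2b_k(v))^\gamma.\]
Taking $k$-th roots and letting $k\to\infty$, we find $\|Q_v\|\le1$. Thus $Q_v=1$ by (Q2).
\end{proof}

\begin{corollary}[{\cite[Corollary 3.2]{BY19}}]
For $0<q<1$, the Day-Dixmier property fails for the Drinfeld-Jimbo deformation $G_q$ of every non-trivial simply connected semisimple compact Lie group $G$.
\end{corollary}

\begin{proof}
The quantum group $G_q$ is not of Kac type, and it has the same fusion rules and dimensions as $G$ \cite[Section 2.4]{NT13}. The highest weights occurring in $v^{\otimes k}$ have size $O(k)$, so $b_k(v)$ grows polynomially by Weyl's dimension formula.
\end{proof}

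\begin{remark}
The hypothesis of \cite[Main Result 2]{KY26} is equivalent to the failure of \eqref{eq:poly} for every $\gamma$. Its conclusion is that there are non-unitarizable non-degenerate corepresentations of norm arbitrarily close to $1$. To recover this, replace the $T_\alpha$ by iterated square roots and use the classical inequality $\|T^{1/2}uT^{-1/2}\|^2\le\|TuT^{-1}\|$. It holds because its left side is the spectral radius of $u^*TuT^{-1}$.
\end{remark}

\subsection{An example of exponential growth}

We now apply \eqref{eq:band} with different projections. Let $\g=U_F^+$ with $F\in GL_N(\Comp)$ and $N\ge2$. Let $u$ be its fundamental representation and $\bar u$ the conjugate unitary representation. By \cite[Th\'eor\`eme 1]{Ba97}, $\Irr(\g)$ is the set of words in the letters $u,\bar u$. Conjugation reverses a word and exchanges the two letters, and
\[x\otimes y\cong\bigoplus_{x=ac,\ y=\bar cb}ab.\]
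If $N\ge3$, these rules give $n_x\ge2^k$ and $\kappa(Q_x)\le\kappa(Q_u)^k$ for words $x$ of length $k$. So \eqref{eq:poly} holds for some $\gamma$ and gives no obstruction.

Let $h$ be the Haar state. The coefficient spaces of the irreducible representations form an orthogonal decomposition of $L^2(\g)$. For irreducible $v$, with $Q_v=\diag(r_i^2)$ and $d_v=\Tr(Q_v)$, we have the orthogonality relations \cite[Theorem 1.4.3]{NT13}
\begin{equation}\label{eq:orth}
h(v_{ij}^*v_{i'j'})=\delta_{ii'}\delta_{jj'}\,r_i^{-2}/d_v,\qquad h(v_{ij}v_{i'j'}^*)=\delta_{ii'}\delta_{jj'}\,r_j^{2}/d_v.
\end{equation}

\begin{proposition}\label{prop:free}
If $U_F^+$ is not of Kac type, then it does not have the Day-Dixmier property.
\end{proposition}

\begin{proof}
We have $Q_u\ne1$, so $d_u=\frac12\Tr(Q_u+Q_u^{-1})>N$. Fix $m\ge2$, choose $k$ with $\varepsilon:=(N/d_u)^{k/2}\le8^{-m}$, and put $v=u^{\otimes k}$. Let $f_0$ and $f_1$ be the spectral projections of $Q_v$ for $(0,1)$ and $[1,\infty)$. Both are non-zero by (Q2).

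Let $e$ be the projection of $L^2(\g)$ onto the closed span of the coefficients of all words that begin with $\bar u$. As $x$ runs over the remaining words, the representations $v\otimes x$ are irreducible and pairwise inequivalent. The same is true of $\bar v\otimes x$ as $x$ runs over the words that begin with $\bar u$. Hence (Q3) and the first relation in \eqref{eq:orth} give, for all coefficients $y,z$ of $v$,
\[(1-e)y^*z(1-e)=h(y^*z)(1-e),\qquad e\,yz^*e=h(yz^*)e.\]
Writing $e$ also for $e\otimes1$ and using \eqref{eq:orth} again, we get
\[\|f_1v(1-e)\|^2=\frac{\Tr(f_1Q_v^{-1})}{d_v}\le\varepsilon^2,\qquad\|evf_0\|^2=\frac{\Tr(f_0Q_v)}{d_v}\le\varepsilon^2.\]
Inserting $1=(1-e)+e$ between the two factors of $v^{\otimes2}=v_{12}v_{13}$ yields
\begin{equation}\label{eq:two}
\|(f_1\otimes1)\,v^{\otimes2}\,(1\otimes f_0)\|\le2\varepsilon.
\end{equation}

Now consider the irreducible representation $w_m=v^{\otimes m}$. For $a\in\{0,1\}^m$ put $f_a=f_{a_1}\otimes\dots\otimes f_{a_m}$ and $|a|=\sum_ta_t$, and let $T_m=\sum_a2^{|a|}f_a$. If $|a|\ge|b|+2$, there is $t<m$ with $a_t=1$ and $b_{t+1}=0$. Then \eqref{eq:two}, applied to the factors $t$ and $t+1$, gives $\|f_aw_mf_b\|\le2\varepsilon$. There are at most $4^m$ such pairs $(a,b)$, so \eqref{eq:band} shows that
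\[\|T_mw_mT_m^{-1}\|\le4+4^m\cdot2^m\cdot2\varepsilon\le6.\]
Since $\kappa(T_m)=2^m$, Lemma \ref{lem:schur} completes the proof.
\end{proof}

\section{The Day-Dixmier theorem for Kac algebras with a tracial Haar weight}\label{sec:kac}

In this section $\g$ is a locally compact quantum group of Kac type whose left Haar weight $\varphi$ is a trace. Then $\psi=\varphi\circ R$ is a trace as well. We fix a non-zero completely bounded representation $\pi:L^1(\g)\to B(H)$ with corepresentation $V$, and put $C=\|V\|=\|\pi\|_{cb}$. Note that $C\ge1$, because $C=\|V_{13}V_{23}\|\le C^2$.

Averaging is known to work when $V$ is invertible \cite{BDS13}. The following lemma replaces invertibility by a lower bound for tracial averages of $VV^*$. Its use of the trace to exchange row and column sums is taken from \cite[Theorem 6.2]{BDS13} and \cite[Theorem 4.1]{BY19}.

\begin{lemma}\label{lem:lower}
For every normal tracial state $\tau$ on $L^\infty(\g)$ there is $E\in B(H)$ such that
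\[EE^*\le C^2(\tau\otimes\id)(VV^*)\qquad\text{and}\qquad\pi(\omega)E=\pi(\omega)\quad(\omega\in L^1(\g)).\]
\end{lemma}

\begin{proof}
Put $\theta=\tau\circ R$, which is again a normal tracial state. For $\alpha,\beta\in H$ write $V_{\beta,\alpha}=(\id\otimes\langle\,\cdot\,\alpha,\beta\rangle)V$. Fix an orthonormal basis $(e_i)$ of $H$, and set $a_i=V_{\beta,e_i}$ and $b_i=V_{e_i,\alpha}$. Then $\sum_i\theta(b_i^*b_i)\le C^2\|\alpha\|^2$ and
\[\sum_i\theta(R(a_i)R(a_i)^*)=\sum_i\tau(a_i^*a_i)=\sum_i\tau(a_ia_i^*)=\langle(\tau\otimes\id)(VV^*)\beta,\beta\rangle.\]
By the Cauchy-Schwarz inequality, the formula
\[\langle E\alpha,\beta\rangle=\sum_i\theta(R(a_i)b_i)\]
defines a bounded operator $E$ that satisfies the required inequality.

It suffices to check the identity for $\omega=\psi(c\,\cdot)$ with $c\in\mathfrak m_\psi$, since these functionals are dense in $L^1(\g)$. By right invariance, $\Delta(c)$ is integrable for the trace $\psi\otimes\theta$, and the normal functional $\Omega=(\psi\otimes\theta)(\Delta(c)\,\cdot)$ satisfies $\Omega\circ\Delta=\omega$. Moreover,
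\[\Omega(a\otimes b)=\theta\big(R((\omega\otimes\id)\Delta(a))\,b\big)\qquad(a,b\in L^\infty(\g)).\]
Indeed, this follows from \eqref{eq:strong} when $a\in\mathfrak n_\psi$, and both sides are normal in $a$. The corepresentation identity gives $V_{\pi(\omega)^*\beta,e_i}=(\omega\otimes\id)\Delta(a_i)$ and the $\sigma$-weakly convergent expansion $\Delta(V_{\beta,\alpha})=\sum_ia_i\otimes b_i$. Hence
\[\langle E\alpha,\pi(\omega)^*\beta\rangle=\sum_i\Omega(a_i\otimes b_i)=\omega(V_{\beta,\alpha})=\langle\pi(\omega)\alpha,\beta\rangle.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:kac}
Let $\g$ and $\pi$ be as above. Suppose that there is a net of unit vectors $\xi_j\in\mathfrak n_\varphi\cap Z(L^\infty(\g))\subseteq L^2(\g)$ witnessing the co-amenability of $\widehat\g$, that is,
\[\|\widehat W(\xi_j\otimes\zeta)-\xi_j\otimes\zeta\|\to0\qquad(\zeta\in L^2(\g)).\]
Then there is an invertible $T\in B(H)$ such that
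\begin{enumerate}
\item[(a)] $T\pi(\cdot)T^{-1}$ is a $*$-representation;
\item[(b)] $\kappa(T)\le\|\pi\|_{cb}^2$ if $\pi$ is non-degenerate, and $\kappa(T)\le\sqrt{10}\,\|\pi\|_{cb}^2$ in general.
\end{enumerate}
\end{theorem}

\begin{proof}
The states $\tau_j=\varphi(\xi_j^*\cdot\xi_j)$ are normal and tracial. Define $A_j:H\to L^2(\g)\otimes H$ by $A_j\beta=V^*(\xi_j\otimes\beta)$, so that $A_j^*A_j=(\tau_j\otimes\id)(VV^*)$. Let $E_j$ be the operator that Lemma \ref{lem:lower} attaches to $\tau_j$. Along a subnet, $A_j^*A_j\to P$ and $E_j\to E$ in the weak operator topology. Since $\|E^*\beta\|\le\liminf_j\|E_j^*\beta\|$, we have
\[C^{-2}EE^*\le P\le C^2,\qquad\pi(\omega)E=\pi(\omega)\quad(\omega\in L^1(\g)).\]

Let $\omega=\langle\,\cdot\,\eta,\zeta\rangle$. Apply the identity $W_{12}^*V_{23}^*W_{12}=V_{23}^*V_{13}^*$ to $\zeta\otimes\xi_j\otimes\beta$ and pair the first leg with $\eta$. The hypothesis says that $\|W(\zeta\otimes\xi_j)-\zeta\otimes\xi_j\|\to0$, so
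\[\|(\lambda(\omega)^*\otimes1)A_j-A_j\pi(\omega)^*\|\to0.\]
Thus $A_j^*(\lambda(\omega)^*\otimes1)A_j\to P\pi(\omega)^*$ weakly. Replacing $\omega$ by $\omega^\sharp$ and taking adjoints, we see that the same net converges to $\pi(\omega^\sharp)P$. Therefore
\begin{equation}\label{eq:inter}
P\pi(\omega)^*=\pi(\omega^\sharp)P\qquad(\omega\in L^1(\g)).
\end{equation}

Put $D=1-E$ and $B=P+C^{-2}DD^*$. Since $\pi(\cdot)D=0$, the identity \eqref{eq:inter} also holds with $B$ in place of $P$. From $EE^*+DD^*\ge\frac12$ and $\|D\|\le2C^2$ we get $\frac12C^{-2}\le B\le5C^2$. So $T=B^{-1/2}$ satisfies (a) and $\kappa(T)\le\sqrt{10}\,C^2$. If $\pi$ is non-degenerate, then by (a) the operators $\pi(\omega)$ have trivial common kernel. In that case $D=0$ and $C^{-2}\le B\le C^2$, so $\kappa(T)\le C^2$.
\end{proof}

\begin{remark}
The bound $\kappa(T)\le\|\pi\|_{cb}^4$ in \cite[Theorem 4.1]{BY19} has to be read for non-degenerate $\pi$, since a constant is unavoidable otherwise. Indeed, let $\g$ be the trivial group and $\pi(1)=\left(\begin{smallmatrix}1&t\\0&0\end{smallmatrix}\right)$ with $t>0$ small. Then $\|\pi\|_{cb}^4=(1+t^2)^2$, while every $T$ satisfying (a) has $\kappa(T)\ge\|2\pi(1)-1\|>1+t$.
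\end{remark}

\end{document}
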